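\documentclass[10pt,twoside]{amsart}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bight}{{\rm bight}\,}
\newcommand{\ara}{{\rm ara}\,}
\newcommand{\pd}{{\rm pd}\,}

\title[Arithmetical rank and vertex deletion]{The arithmetical rank of the edge ideals \\ of graphs via vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the arithmetical rank of the edge ideal of any graph exceeds its big height by at most the number of vertices needed to meet all cycles. This contains the theorem of Barile and Macchia on graphs with pairwise disjoint cycles.
\end{abstract}

\maketitle

\section{Introduction}

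Let $G$ be a finite simple graph whose vertices are indeterminates of a polynomial ring $R$ over a field $K$. Its \textit{edge ideal} $I(G)$, first considered by Villarreal \cite{V}, is generated by the products $xy$ of adjacent vertices. The \textit{arithmetical rank} $\ara I$ of an ideal $I$ is the least $r\geq0$ such that $\sqrt{I}=\sqrt{(f_1,\dots,f_r)}$ for some $f_1,\dots,f_r\in R$, and its \textit{big height} $\bight I$ is the largest height of a minimal prime of $I$. These invariants lie on either side of the projective dimension:
\begin{equation}\label{chain}
\bight I(G)\leq \pd R/I(G)\leq \ara I(G),
\end{equation}
the second inequality being due to Lyubeznik \cite{L}. All three numbers agree for forests, as Kimura and Terai \cite{KT} showed after partial results of Barile \cite{B1}. Macchia \cite{M} obtained the same conclusion for graphs in which every vertex is a leaf or is adjacent to one, using Kimura's bound in terms of Lyubeznik resolutions \cite{K1}. Building on this, Barile and Macchia \cite[Theorem 4.8]{BM1} proved that
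\begin{equation}\label{goal}
\ara I(G)\leq\bight I(G)+n
\end{equation}
if $G$ has $n$ cycles and these are pairwise vertex-disjoint. In \cite[Theorem 3.4]{BM2} they gave a second proof, which covers all cactus graphs. Both proofs cut the graph into pieces, follow its largest minimal vertex covers through a series of cases, and take Macchia's theorem as the basis of the induction.

We will prove \eqref{goal} for every graph whose cycles can all be met by $n$ vertices. The proof deletes a single vertex $x$, either alone or together with its neighbours, as is customary in bounding the projective dimension (see, e.g., \cite{DS}). The equations of the two smaller graphs are then combined by means of one determinant. This determinant is not new. It comes from the work of Barile \cite{B2} and of Barile and Terai \cite[Theorem 1]{BT} on adding a cone over a face of a simplicial complex, and we use it in the form found by Kimura \cite[proof of Theorem 5.1, Case 2]{K2}. There it is applied to a pair of ideals the larger of which is generated by indeterminates. What we add is the observation that both ideals may be arbitrary, so that both can be supplied by induction. The proof uses no earlier result on arithmetical ranks, not even the case of forests, and needs no assumption on $K$.

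\section{Preliminaries}

The ring $R$ is fixed throughout: the vertices of every graph are among its indeterminates, and all ideals and arithmetical ranks are taken in $R$. Isolated vertices are allowed, and a graph without edges has edge ideal $(0)$.

We write $N(x)$ for the set of neighbours of a vertex $x$ of $G$, and set $N[x]=N(x)\cup\{x\}$. A \textit{leaf} is a vertex with exactly one neighbour. If $W$ is a set of vertices, $G-W$ is obtained by deleting these vertices and the edges that meet them. We abbreviate $G-\{x\}$ to $G-x$.

\begin{defn}
A \textit{vertex cover} of $G$ is a set of vertices meeting every edge. A \textit{feedback set} of $G$ is a set of vertices meeting every cycle. We denote by $\varphi(G)$ the least cardinality of a feedback set.
\end{defn}

\begin{rem}\label{covers}
A vertex cover $C$ is minimal under inclusion if and only if each of its vertices has a neighbour outside $C$. The minimal primes of $I(G)$ are the ideals generated by the minimal vertex covers, so $\bight I(G)$ is the largest cardinality of such a cover.
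\end{rem}

If $\sqrt{I}=\sqrt{(f_1,\dots,f_r)}$, we say that $f_1,\dots,f_r$ \textit{generate $I$ up to radical}. Whenever $\ara I\leq r$, there are $r$ such elements in $I$ itself, since we may pass to powers and append zeros.

\section{On vertex covers and generators up to radical}

We need two lemmas, one for each side of \eqref{goal}. The first records familiar properties of vertex covers.

\begin{lem}\label{height}
Let $x$ be a vertex of a graph $G$. Then
\begin{itemize}
\item[$(i)$] $\bight I(G-x)\leq\bight I(G)$, with strict inequality if $x$ is adjacent to a leaf;
\item[$(ii)$] $\bight I(G-N[x])+|N(x)|\leq\bight I(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Minimality is checked each time by Remark \ref{covers}.

$(i)$ Let $C$ be a minimal vertex cover of $G-x$. If $N(x)\subseteq C$, then $C$ is a minimal vertex cover of $G$; otherwise $C\cup\{x\}$ is one. A leaf adjacent to $x$ is isolated in $G-x$, so it lies outside $C$ and forces the second alternative.

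$(ii)$ If $C$ is a minimal vertex cover of $G-N[x]$, then $C\cup N(x)$ is a vertex cover of $G$. It is minimal, because each vertex of $C$ has a neighbour outside $C\cup N[x]$, and each vertex of $N(x)$ has the neighbour $x$.
\end{proof}

The second lemma is the construction of \cite{BT} and \cite{K2}, carried out for arbitrary ideals.

\begin{lem}\label{det}
Let $J\subseteq L$ be ideals of $R$ with $\ara J\leq r$ and $\ara L\leq r$, and let $x,y$ be any elements of $R$. Then the ideal $I=J+xL+(xy)$ satisfies
\[
\ara I\leq r+1.
\]
\end{lem}

\begin{proof}
Let $f_1,\dots,f_r\in J$ and $g_1,\dots,g_r\in L$ generate $J$ and $L$ up to radical. Since $J\subseteq L$, there is $m\geq1$ such that $f_i^m\in(g_1,\dots,g_r)$ for all $i$. After replacing $f_i$ by $f_i^{m+1}$ we can therefore write
\[
f_i=\sum_{j=1}^r a_{ij}g_j\qquad\mbox{with all } a_{ij}\in J.
\]
Let $D$ be the determinant of the matrix $M=(a_{ij})+x\,{\rm Id}_r$ (with $D=1$ if $r=0$), and set
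\[
q_0=x(x+y)D-x^{r+2},\qquad q_i=f_i+xg_i\quad(1\leq i\leq r).
\]
We have $D\equiv x^r\pmod J$, whence
\begin{equation}\label{q0}
q_0\equiv x^{r+1}y\pmod J.
\end{equation}
Thus $q_0,\dots,q_r\in I$, and it suffices to show that every prime ideal $P$ containing these elements contains $I$.

If $x\in P$, then $f_i=q_i-xg_i\in P$ for all $i$, so that $I\subseteq J+(x)\subseteq P$.

If $x\notin P$, then $q_0\in P$ gives $D\notin P$. Since $M(g_1,\dots,g_r)^T=(q_1,\dots,q_r)^T$, Cramer's rule yields $Dg_i\in P$, hence $g_i\in P$, for all $i$. Therefore $J\subseteq L\subseteq P$. Now \eqref{q0} gives $y\in P$, so that $I\subseteq L+(y)\subseteq P$.
\end{proof}

\section{Graphs with arbitrary cycles}

We can now prove the main result.

\begin{thm}\label{main}
For every graph $G$,
\[
\ara I(G)\leq\bight I(G)+\varphi(G).
\]
\end{thm}

\begin{proof}
We use induction on the number of vertices. The claim is trivial if $G$ has no edges, so assume that it has one, and set $r=\bight I(G)+\varphi(G)-1\geq0$. In each of the two cases below we choose a vertex $x$, an element $y\in R$ and a set $W\subseteq N(x)$, and consider the ideals
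\[
J=I(G-x),\qquad L=I(G-N[x])+(W).
\]
Note that $\ara L\leq\ara I(G-N[x])+|W|$.

\medskip\noindent
{\bf Case 1} Suppose that $\varphi(G)>0$. Take $x$ in a feedback set of least cardinality, and set $y=0$ and $W=N(x)$. Both $G-x$ and $G-N[x]$ have feedback sets with at most $\varphi(G)-1$ elements. By induction and Lemma \ref{height},
\begin{align*}
\ara J&\leq\bight I(G-x)+\varphi(G)-1\leq r,\\
\ara L&\leq\bight I(G-N[x])+\varphi(G)-1+|N(x)|\leq r.
\end{align*}

\noindent
{\bf Case 2} Suppose that $\varphi(G)=0$. Then $G$ is a forest with an edge, so it has a leaf $y$. Let $x$ be the neighbour of $y$, and set $W=N(x)\setminus\{y\}$. Both $G-x$ and $G-N[x]$ are forests. By induction and Lemma \ref{height},
\begin{align*}
\ara J&\leq\bight I(G-x)\leq\bight I(G)-1=r,\\
\ara L&\leq\bight I(G-N[x])+|N(x)|-1\leq r.
\end{align*}

In both cases an edge of $G-x$ either is an edge of $G-N[x]$ or has an endpoint in $W$ (in Case 2 the vertex $y$ is isolated in $G-x$). Hence $J\subseteq L$. Moreover, since $I(G-N[x])\subseteq J$,
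\[
J+xL+(xy)=I(G-x)+(xz : z\in N(x))=I(G).
\]
Lemma \ref{det} now gives $\ara I(G)\leq r+1$, as required.
\end{proof}

\begin{cor}[Barile and Macchia {\cite[Theorem 4.8]{BM1}}]\label{disjoint}
If the cycles of $G$ are pairwise vertex-disjoint, and there are $n$ of them, then $\ara I(G)\leq\bight I(G)+n$.
\end{cor}

\begin{proof}
Choosing one vertex on each cycle shows that $\varphi(G)\leq n$.
\end{proof}

\section{Final Remarks}

Disjointness plays no role in the proof of Corollary \ref{disjoint}, so the bound for cactus graphs in \cite{BM2} follows as well. For forests, Theorem \ref{main} and \eqref{chain} give $\ara I(G)=\bight I(G)$. Kimura and Terai \cite{KT} prove more in this case, namely that binomials suffice; our polynomials do not yield this refinement.

\smallskip
With a small change, the argument allows us to disregard all cycles except the induced ones of length at least four. A graph without such cycles is called \textit{chordal}. We use Dirac's theorem \cite{D} that every chordal graph with at least one vertex has a vertex whose neighbours are pairwise adjacent.

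\begin{prop}\label{chordal}
Let $\psi(G)$ be the least number of vertices whose deletion makes $G$ chordal. Then $\ara I(G)\leq\bight I(G)+\psi(G)$. In particular, if $G$ is chordal, then
\[
\ara I(G)=\pd R/I(G)=\bight I(G).
\]
\end{prop}

\begin{proof}
Follow the proof of Theorem \ref{main} with $\psi$ in place of $\varphi$. Deleting vertices preserves chordality, so Case 1 goes through with $x$ in a smallest set whose deletion makes $G$ chordal. In Case 2, $G$ is chordal. Dirac's theorem, applied to a connected component with an edge, provides a non-isolated vertex $y$ whose neighbours are pairwise adjacent. Let $x$ be one of them, so that $N[y]\setminus\{x\}\subseteq N(x)$.

The assumption that $y$ is a leaf was used twice. The first use was the strict inequality in Lemma \ref{height} $(i)$. This still holds: by Remark \ref{covers} a minimal vertex cover of $G-x$ cannot contain $N[y]\setminus\{x\}$, so it does not contain $N(x)$. The second use was the inclusion $J\subseteq L$. This also holds, since every edge $yz$ of $G-x$ has $z\in N(x)\setminus\{y\}=W$. The last assertion follows from \eqref{chain}.
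\end{proof}

For chordal graphs the equality $\pd R/I(G)=\bight I(G)$ was already known (see \cite[Corollary 5.6]{K3}), and the arithmetical rank was determined in the unmixed case in \cite[Section 4]{BM2}.

\smallskip
Finally, the bound in Theorem \ref{main} is attained by connected graphs for every value of $\varphi(G)$. Let $G$ be the complete bipartite graph with parts $X$ and $Y$, where $1\leq |X|=s\leq t=|Y|$, and let $R=K[X\cup Y]$. The only minimal vertex covers are $X$ and $Y$, so $\bight I(G)=t$. Deleting $s-1$ vertices of $X$ leaves a tree, so $\varphi(G)\leq s-1$. Since $I(G)=(X)\cap(Y)$, there is an exact sequence
\[
0\longrightarrow R/I(G)\longrightarrow R/(X)\oplus R/(Y)\longrightarrow K\longrightarrow0,
\]
which shows that $R/I(G)$ has depth one. By the Auslander--Buchsbaum formula, \eqref{chain} and Theorem \ref{main},
\[
s+t-1=\pd R/I(G)\leq\ara I(G)\leq\bight I(G)+\varphi(G)\leq t+s-1.
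\]
Hence $\varphi(G)=s-1$ and $\ara I(G)=\bight I(G)+\varphi(G)$.

\end{document}
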